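\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\divf}{\mathrm{div}_{\!f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity for the critical Lane-Emden equation]
{Short proofs of rigidity for the critical Lane-Emden equation on weighted manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

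\begin{abstract}
We consider the Sobolev-critical Lane-Emden equation on complete, non-compact
weighted manifolds with non-negative Bakry-\'Emery Ricci curvature. We give short
proofs of the two theorems of Ciraolo, Farina and Petitt which assert that a positive
solution forces the manifold to be Euclidean, the weight to be constant and the
solution to be an Aubin-Talenti bubble. For the finite dimensional curvature tensor,
the proof rests on Bochner's formula, Laplacian comparison and the maximum principle.
It distinguishes no cases, and it needs no restriction on the dimension, the decay or
the energy. For the infinite dimensional tensor, we use elementary integrations by
parts, and we dispense with both the gradient estimate and the Laplacian comparison
hypothesis of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,g)$ be a complete, non-compact Riemannian manifold of dimension $d\geq3$,
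and consider the critical Lane-Emden equation
\begin{equation}\label{unweighted}
-\Delta u=u^{\frac{d+2}{d-2}}\quad\text{in }\M\,.
\end{equation}
When $\M=\R^d$, Caffarelli, Gidas and Spruck \cite{CGS} showed by moving planes that
every positive solution is one of the functions of Aubin and Talenti
\cite{Aubin,Talenti},
\begin{equation}\label{bubble}
u(x)=\left(a+b\,|x-x_0|^2\right)^{-\frac{d-2}{2}},\qquad
a,b>0\,,\quad d(d-2)\,ab=1\,,\quad x_0\in\R^d\,.
\end{equation}
When $\Ric\geq0$, the existence of a positive solution also determines the manifold,
which must be $\R^d$. This was first proved in low dimensions, or under conditions at
infinity, in \cite{CM,FMM,CFP,SW}. He, Sun and Wang \cite{HSW} have recently removed
all such conditions, also for the $p$-Laplacian. Their proof goes through a sup-inf
inequality of Schoen type, as does Zhang's treatment \cite{Zhang} of the Euclidean
$p$-Laplace equation.

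The weighted problem was studied by Ciraolo, Farina and Petitt \cite{CFPe}. Given
$f\in C^2(\M)$, let $d\mu=e^{-f}d\nu$, where $\nu$ is the Riemannian measure, and set
\[
\divf X=e^f\,\mathrm{div}(e^{-f}X)\,,\qquad
\LL w=\divf\nabla w=\Delta w-\nabla f\cdot\nabla w\,.
\]
The role of the Ricci tensor is taken by the Bakry-\'Emery tensors
\[
\Ric_{\infty,d}=\Ric+\nabla^2f\,,\qquad
\Ric_{n,d}=\Ric_{\infty,d}-\frac{\nabla f\otimes\nabla f}{n-d}\quad(d<n<\infty)\,.
\]
The value $n=d$ is allowed only for constant $f$, and then $\Ric_{d,d}=\Ric$. The main
results of \cite{CFPe} are two rigidity theorems for the critical equation, one for
$\Ric_{\infty,d}\geq0$ and one for $\Ric_{n,d}\geq0$. The purpose of this note is to
give short, self-contained proofs of both, under weaker hypotheses.

\subsection{Notation}
We write $r_x=\mathrm{dist}(\cdot,x)$ and $\B_R(x)=\{r_x<R\}$. Once a point $o$ is
fixed, we abbreviate $r=r_o$ and $\B_R=\B_R(o)$. Integrals are taken with respect to
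$\mu$, and over $\M$ if no domain is shown. The positive constants $c$ and $C$ may
depend on the manifold and on the solution, but never on $R$.

\section{Main results and organization of the paper}

Throughout, $(\M,g,\mu)$ is a complete, connected, non-compact weighted manifold
without boundary, of dimension $d\geq3$, with $f\in C^2(\M)$.

\subsection{The condition $\Ric_{\infty,d}\geq0$}

\begin{theorem}\label{thm-inf}
Let $\Ric_{\infty,d}\geq0$, and suppose that for some $o\in\M$
\begin{equation}\label{vol}
\mu(\B_R(o))\leq C\,R^d\quad\text{for all }R\geq1\,.
\end{equation}
Let $u\in C^3(\M)$ be a positive solution of $-\LL u=u^{\frac{d+2}{d-2}}$ with
$\nabla f\cdot\nabla u\leq0$ in $\M$. Suppose that one of the following holds:
\begin{enumerate}[i)]
\item $d\in\{3,4,5\}$;
\item $u(x)\to0$ as $r(x)\to\infty$;
\item $\int u^{\frac{2d}{d-2}}<\infty$.
\end{enumerate}
Then $(\M,g)$ is isometric to $\R^d$, $f$ is constant, and $u$ is given by
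\eqref{bubble}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{CFPe}. There, ii) and iii) carry the further
hypothesis $\LL r\leq(d-1)/r$. Moreover, ii) is stated for $d\geq6$ and requires
$u=\mathcal O(r^{-\alpha})$ for some $\alpha>\frac{(d-2)(d-6)}{4(d-4)}$, which implies
$u\to0$. We do not know whether the alternative i)--iii) can be omitted.
\end{remark}

\subsection{The condition $\Ric_{n,d}\geq0$}

\begin{theorem}\label{thm-fin}
Let $\Ric_{n,d}\geq0$ for some real $n\geq d$, and let $u\in C^3(\M)$ be a positive
solution of $-\LL u=u^{\frac{n+2}{n-2}}$. Then $n=d$, $(\M,g)$ is isometric to $\R^d$,
$f$ is constant, and $u$ is given by \eqref{bubble}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.7]{CFPe}, which assumes in addition that $n\leq5$, or
that $u$ obeys a pointwise bound at infinity, or that $u$ has finite energy. For $n=d$
the statement is the case $p=2$ of \cite[Theorem 1.1]{HSW}, and only the proof is new.
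\end{remark}

\subsection{Relation to earlier proofs}
As in \cite{CFP,CFPe}, we show that a certain function $P$ is constant. The
computation behind this strategy goes back to Obata \cite{Obata}. It is not new, and
we reproduce it in Section \ref{sec-pw}.

The new ingredient for Theorem \ref{thm-fin} is Proposition \ref{key}. It says that,
if $P$ is almost maximal at $x$, then $u$ cannot be large both at $x$ and at a distant
point. Its proof applies one Hopf barrier to the sum of two non-negative functions,
which measure how far $P$ and $u$ are from those of a bubble. It takes the place of
the case analysis of \cite{CFPe}. It also takes the place of the sup-inf inequality of
\cite{HSW}, whose proof involves a Cheng-Yau estimate, Sobolev inequalities, Moser
iteration, level-set estimates and a first-contact argument.

Several elements of our argument have precedents. The plan of combining a local
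estimate with the lower bound for superharmonic functions is that of \cite{HSW}, where
an upper bound for $P$ is also turned into a radial comparison for $u$. The maximum
principle is applied to a $P$-function in \cite{Zhang}. The use of a barrier on a
non-negative function whose Laplacian is bounded above recalls \cite{AG}. The selection
of an almost maximal point is a standard device; see \cite{PQS}.

For Theorem \ref{thm-inf}, Laplacian comparison is unavailable, and we keep the
integral method of \cite{CFP,CFPe}. Their absorption argument for $d=5$ is reduced to
one application of the Cauchy-Schwarz inequality, which covers $d=3,4$ as well. In
case ii), a truncation of $P$ replaces the Cheng-Yau estimate; related truncations
appear in \cite[Section 3]{HSW}.

\subsection{Organization}
Section \ref{sec-pw} reduces both theorems to the constancy of $P$. Theorem
\ref{thm-fin} is proved in Section \ref{sec-fin} and Theorem \ref{thm-inf} in Section
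\ref{sec-inf}; these two sections are independent. Appendix \ref{app} records the
standard comparison results that we use.

\section{Pointwise relations for the $P$-function}\label{sec-pw}

Let $m=d$ in the setting of Theorem \ref{thm-inf}, and $m=n$ in that of Theorem
\ref{thm-fin}. Define the positive functions
\[
v=\frac{\sqrt{m(m-2)}}{2}\,u^{-\frac{2}{m-2}}\,,\qquad
P=\frac{1+|\nabla v|^2}{2v}\,.
\]
The equation for $u$ and the definition of $P$ give
\begin{equation}\label{eq-v}
\LL v=mP\,,\qquad |\nabla v|^2\leq2vP\,.
\end{equation}

\begin{lemma}\label{lem-bochner}
Let $E=\nabla^2v-Pg$. Then
\begin{equation}\label{sub}
\divf\!\left(v^{2-m}\nabla P\right)\geq v^{1-m}|E|^2
\geq v^{2-m}\,\frac{|\nabla P|^2}{2P}\,.
\end{equation}
In particular, $P$ obeys the strong maximum principle. Moreover, for every constant
$K$,
\begin{equation}\label{super}
\LL\!\left(v^{1-\frac m2}(K-P)\right)\leq0\quad\text{wherever }P\leq K\,.
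\end{equation}
\end{lemma}

\begin{proof}
We apply $\frac12\LL$ to the identity $2vP=1+|\nabla v|^2$, using Bochner's formula
\[
\tfrac12\LL|\nabla v|^2=|\nabla^2v|^2+\nabla v\cdot\nabla\LL v
+\Ric_{\infty,d}(\nabla v,\nabla v)\,.
\]
With $\tau=\nabla f\cdot\nabla v$ we have $\Delta v=mP+\tau$, and we obtain
\begin{align*}
v\,\LL P+(2-m)\nabla v\cdot\nabla P
&=|\nabla^2v|^2-mP^2+\Ric_{\infty,d}(\nabla v,\nabla v)\\
&=|E|^2+\left[(m-d)P^2+2P\tau+\Ric_{\infty,d}(\nabla v,\nabla v)\right].
\end{align*}
If $m=d$, the bracket is non-negative because $\tau\geq0$ and $\Ric_{\infty,d}\geq0$.
If $m=n>d$, it is at least $((n-d)P+\tau)^2/(n-d)$. This proves the first inequality
in \eqref{sub}. Differentiating $2vP=1+|\nabla v|^2$ gives $v\nabla P=E\nabla v$.
Hence $v^2|\nabla P|^2\leq2vP|E|^2$, which is the second inequality.

Finally, $U=v^{1-m/2}$ is a positive multiple of $u$, so $\LL U\leq0$. Thus
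\eqref{super} follows from
\[
\LL\big(U(K-P)\big)=(K-P)\,\LL U-U^{-1}\divf(U^2\nabla P)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-rigid}
If $P$ is constant, then $m=d$, $(\M,g)$ is isometric to $\R^d$, $f$ is constant, and
$u$ is given by \eqref{bubble}.
\end{lemma}

\begin{proof}
By \eqref{sub}, $\nabla^2v=Pg$. A complete connected manifold carrying a function
whose Hessian is a positive constant multiple of the metric is isometric to Euclidean
space \cite[Theorem 2]{Tashiro}. Hence $\M=\R^d$ and $v=v(x_0)+\frac P2|x-x_0|^2$ for
some $x_0$. The definition of $P$ at $x_0$ gives $2Pv(x_0)=1$. Now $\LL v=mP$ reads
\[
\nabla f(x)\cdot(x-x_0)=d-m\,.
\]
Taking $x=x_0$ yields $m=d$. Then $f$ is constant along each ray from $x_0$, so it is
constant. Rewriting $v$ in terms of $u$ gives \eqref{bubble}.
\end{proof}

\section{Classification under the finite dimensional curvature condition}
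\label{sec-fin}

In this section the hypotheses of Theorem \ref{thm-fin} hold, and $m=n$.

\subsection{A two-point estimate}

\begin{proposition}\label{key}
There are $\eps,\delta\in(0,\frac14)$, depending only on $n$, with the following
property. Let $x\in\M$ and $D,K>0$ satisfy
\[
P\leq K\quad\text{in }\B_{3D}(x)\,,\qquad P(x)\geq(1-\delta)K\,.
\]
Then, for every $z$ with $\mathrm{dist}(x,z)=D$,
\[
\max\{v(x),v(z)\}>\tfrac12\,\eps^2KD^2\,.
\]
\end{proposition}

\begin{proof}
Call a radius $\rho\in(0,D]$ \emph{bad} if there is $z$ with
$\mathrm{dist}(x,z)=\rho$ and $v(x),v(z)\leq\frac12\eps^2K\rho^2$. We shall choose
$\eps$ and $\delta$ so that \emph{if $\rho$ is bad, then $\eps\rho$ is bad}. This
suffices: if $D$ were bad, then every $\eps^kD$ would be bad, and so $v(x)=0$, which
is impossible.

Let $\rho$ be bad. Replace $g$, $v$, $P$ by $\rho^{-2}g$, $v/(K\rho^2)$, $P/K$. This
preserves the curvature condition, \eqref{eq-v}, \eqref{super} and the maximum
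principle for $P$, and we use nothing else. So we may assume that $\rho=K=1$.

\step{Step 1: a non-negative supersolution.}
By \eqref{eq-v}, $|\nabla\sqrt{2v}|\leq1$ in $\B_3(x)$. Also $\sqrt{2v}\leq\eps$ at
$x$ and at $z$. Integrating along minimizing geodesics from these two points and
squaring, we find
\begin{equation}\label{parab}
v\leq\tfrac12r_x^2+4\eps\leq6\quad\text{in }\B_3(x)\,,\qquad
v\leq\tfrac12r_z^2+4\eps\quad\text{in }\B_2(z)\subset\B_3(x)\,.
\end{equation}
Therefore the functions
\[
b=\tfrac12r_x^2+4\eps-v\,,\qquad w=v^{1-\frac n2}(1-P)
\]
are non-negative in $\B_3(x)$. By Laplacian comparison \eqref{comp} and
\eqref{eq-v}, we have $\LL b\leq n(1-P)=n\,v^{n/2-1}w$ weakly, while $\LL w\leq0$ by
\eqref{super}. Hence $Z=b+w\geq0$ satisfies
\[
\LL Z\leq\Lambda Z\quad\text{weakly in }\B_3(x)\,,\qquad\Lambda=n\,6^{\frac n2-1}.
\]
Furthermore, the last inequality in \eqref{parab} gives
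\[
Z\geq b\geq\tfrac12(r_x^2-r_z^2)
\geq\tfrac12\left(\tfrac9{16}-\tfrac1{16}\right)=\tfrac14
\quad\text{on }\{r_z\leq\tfrac14\}\,.
\]

\step{Step 2: a barrier centered at $z$.}
Fix $\beta=\beta(n)>0$ with $\beta(\beta+2-n)\geq4\Lambda$, and set
\[
h=4^{-\beta-1}\left(r_z^{-\beta}-2^{-\beta}\right)
\quad\text{in }\Omega=\{\tfrac14<r_z<2\}\,.
\]
By \eqref{comp}, $\LL h\geq\Lambda h$ weakly in $\Omega$, and by Step 1, $h\leq Z$ on
$\partial\Omega$. Lemma \ref{lem-comp} gives $Z\geq h$ in $\Omega$. Since
$\frac12\leq r_z\leq\frac32$ on $\B_{1/2}(x)$, it follows that
\[
Z\geq\gamma:=4^{-\beta-1}\left((\tfrac32)^{-\beta}-2^{-\beta}\right)>0
\quad\text{in }\B_{1/2}(x)\,.
\]

\step{Step 3: the next scale.}
The number $\gamma<\frac14$ depends only on $n$. We choose
\[
\eps=\gamma/10\,,\qquad\delta=5\eps\left(\eps^4/2\right)^{\frac n2-1}.
\]
On $\{r_x\leq\eps\}$ we have $b\leq\frac12\eps^2+4\eps\leq5\eps$, and hence
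$w=Z-b\geq5\eps$. By the definitions of $w$ and $\delta$,
\[
v(y)\leq\tfrac12\eps^4\quad\text{whenever }r_x(y)\leq\eps\text{ and }
P(y)\geq1-\delta\,.
\]
This applies to $y=x$. By the maximum principle there is a point $z'$ with
$r_x(z')=\eps$ and $P(z')\geq P(x)$, and it applies to $y=z'$ as well. Thus the radius
$\eps$ is bad.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fin}}

\begin{proof}
Fix $o\in\M$. Lemma \ref{lem-lower}, applied to $u$, gives
\begin{equation}\label{v-upper}
v\leq C(1+r)^2\quad\text{in }\M\,.
\end{equation}

\step{Step 1: $P$ is bounded.}
For $R\geq1$, let $x\in\B_R$ be a maximum point of $(R-r)^2P$ over $\overline{\B_R}$.
Put $\rho=R-r(x)$ and $D=\delta\rho/6$. In $\B_{3D}(x)\subset\B_R$ we have
$R-r\geq(1-\frac\delta2)\rho$, and therefore
\[
P\leq\frac{P(x)}{(1-\delta/2)^2}\leq\frac{P(x)}{1-\delta}=:K\,.
\]
Since $\M$ is connected and unbounded, there is a point $z$ at distance $D$ from $x$.
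Proposition \ref{key} and \eqref{v-upper} give $KD^2\leq CR^2$, that is,
$\rho^2P(x)\leq CR^2$. By the choice of $x$, we get $(R-r)^2P\leq CR^2$ throughout
$\B_R$. Letting $R\to\infty$ yields $P\leq C$.

\step{Step 2: $P$ is constant.}
Let now $K=\sup_\M P$, and fix $x$ with $P(x)\geq(1-\delta)K$. Proposition \ref{key}
applies for every $D>0$. It shows that $v>\frac12\eps^2Kr_x^2$ wherever the
right-hand side exceeds $v(x)$. As $v$ is positive and continuous, we conclude that
\[
v\geq c\,(1+r)^2\quad\text{in }\M\,.
\]
By \eqref{super}, the function $w=v^{1-n/2}(K-P)$ is non-negative and
$\LL$-superharmonic in $\M$. If $w\not\equiv0$, then $w>0$ by the strong maximum
principle, and Lemma \ref{lem-lower} gives $w\geq c\,(1+r)^{2-n}$. But then
\[
K-P=v^{\frac n2-1}\,w\geq c>0\quad\text{in }\M\,,
\]
contrary to the definition of $K$. Hence $P\equiv K$, and Lemma \ref{lem-rigid}
concludes the proof.
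\end{proof}

\section{On the infinite dimensional curvature condition}\label{sec-inf}

In this section the hypotheses of Theorem \ref{thm-inf} hold, and $m=d$. For $R\geq1$
we use the cutoff function $\varphi=\min\{1,(2-r/R)_+\}$. It equals $1$ in $\B_R$,
vanishes outside $\B_{2R}$, and satisfies $|\nabla\varphi|\leq1/R$.

\subsection{Integral inequalities}

\begin{lemma}
Let $\psi\geq0$ be Lipschitz with compact support, and let $t>\frac12$ and
$q<\frac d2+1$. With $C$ independent of $\psi$ and $R$,
\begin{align}
\int v^{2-d}P^{t-2}|\nabla P|^2\psi^2&\leq C\int v^{2-d}P^t|\nabla\psi|^2\,,
\label{cacc}\\
\int v^{1-q}P\,\psi&\leq C\int v^{1-q}|\nabla v|\,|\nabla\psi|\,,\label{hardy}\\
\int v^{1-d}P\,\psi^2&\leq2(d-1)\int v^{-d}\psi^2+8\int v^{2-d}|\nabla\psi|^2\,,
\label{energy}\\
\int_{\B_R}\frac Pv&\leq C\,R^{d-2}\,.\label{basic}
\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{sub} with $P^{t-1}\psi^2$ gives
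\[
\left(t-\tfrac12\right)\int v^{2-d}P^{t-2}|\nabla P|^2\psi^2
\leq2\int v^{2-d}P^{t-1}\psi\,|\nabla P|\,|\nabla\psi|\,,
\]
and \eqref{cacc} follows from the Cauchy-Schwarz inequality. Next, for any real $q$,
\begin{equation}\label{div}
\divf\!\left(v^{1-q}\nabla v\right)
=v^{-q}\left(\tfrac d2+\left(\tfrac d2+1-q\right)|\nabla v|^2\right).
\end{equation}
For $q<\frac d2+1$ the right-hand side is at least $c\,v^{1-q}P$, and testing with
$\psi$ gives \eqref{hardy}. For $q=d$ it equals $(d-1)v^{-d}-(d-2)v^{1-d}P$. Testing
with $\psi^2$, and using $d-2\geq1$ and
\[
2v^{1-d}\psi\,|\nabla v|\,|\nabla\psi|
\leq\tfrac12v^{1-d}P\psi^2+4v^{2-d}|\nabla\psi|^2\,,
\]
we get \eqref{energy}. Finally, take $q=2$ and $\psi=\varphi^2$ in \eqref{hardy}.
Since $|\nabla v|^2/v^2\leq2P/v$, the Cauchy-Schwarz inequality yields
$\int\varphi^2P/v\leq C\int|\nabla\varphi|^2$. Now \eqref{basic} follows from
\eqref{vol}.
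\end{proof}

\subsection{Proof of Theorem \ref{thm-inf}}

\begin{proof}
By Lemma \ref{lem-rigid}, it is enough to show that $P$ is constant. Set
\[
I_t(R)=\int v^{2-d}P^t\varphi^2\,.
\]
For $\psi=\varphi$, the right-hand side of \eqref{cacc} is at most $CR^{-2}I_t(2R)$.
Hence
\begin{equation}\label{criterion}
I_t(R)=o(R^2)\ \text{ as }R\to\infty\,,\text{ for some }t>\tfrac12
\qquad\Longrightarrow\qquad P\text{ is constant}\,.
\end{equation}

\step{Proof of i).}
Choose the exponents
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccc}
d&t&\ell&q&\sigma\\\hline
3&1&0&2&0\\
4&1&1/4&11/4&1/2\\
5&2/3&1/4&41/12&5/6
\end{array}
\]
In each row $q<\frac d2+1$, $t\leq1+\ell$, $0\leq\sigma<1$, and
\[
q=d-2+t-\ell\,,\qquad \sigma=1+2\ell-t=2q-d-1\,,\qquad d-2-2\sigma=2-t\,.
\]
Since $2vP\geq1$, we have $v^{2-d}P^t\leq Cv^{1-q}P^{1+\ell}$. We apply \eqref{hardy}
with $\psi=P^\ell\varphi^2$, and then the Cauchy-Schwarz inequality:
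\begin{align*}
I_t(R)&\leq C\int v^{1-q}P^\ell|\nabla v|
\left(\varphi^2\frac{|\nabla P|}{P}+\frac\varphi R\right)\\
&\leq C\left[\int v^{2-d}P^t\left(\varphi^4\frac{|\nabla P|^2}{P^2}
+\frac{\varphi^2}{R^2}\right)\right]^{\frac12}
\left[\int_{\B_{2R}}v^{d-2q}P^{2\ell-t}|\nabla v|^2\right]^{\frac12}.
\end{align*}
The first bracket is at most $CR^{-2}I_t(R)$, by \eqref{cacc} with $\psi=\varphi^2$.
The integrand in the second is at most $2(P/v)^\sigma$, by \eqref{eq-v}. H\"older's
inequality, \eqref{basic} and \eqref{vol} therefore give
\[
I_t(R)\leq CR^{-2}\int_{\B_{2R}}(P/v)^\sigma\leq CR^{d-2-2\sigma}=CR^{2-t}\,,
\]
and \eqref{criterion} applies.

\step{Proof of ii).}
By i), we may assume that $d\geq6$. The sublevel sets of $v$ are compact. Fix
$s\geq v(o)$ with $sP(o)\geq4(d-1)$, and set
\[
K=\max_{\{v\leq s\}}P\,,\qquad H=(P-K)_+\,,\qquad\zeta=\varphi^{d-1}\,,\qquad
\psi=H^{\frac{d-2}{2}}\zeta\,.
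\]
Where $H>0$ we have $v>s$ and $P>K\geq P(o)$, so $vP\geq4(d-1)$. The first term on the
right-hand side of \eqref{energy} can thus be absorbed, leaving
\[
\int v^{1-d}P\psi^2\leq16\int v^{2-d}|\nabla\psi|^2\,.
\]
On the other hand, testing $\divf(v^{2-d}\nabla P)\geq0$ with $H^{d-3}\zeta^2$ and
using the Cauchy-Schwarz inequality gives
\[
\int v^{2-d}H^{d-4}|\nabla H|^2\zeta^2\leq4\int v^{2-d}H^{d-2}|\nabla\zeta|^2\,.
\]
Let $h=\varphi^2H/v$. Since $P\geq H$, the last two inequalities imply
\[
\int h^{d-1}\leq C\int v^{2-d}H^{d-2}|\nabla\zeta|^2\leq CR^{-2}\int h^{d-2}\,.
\]
By H\"older's inequality and \eqref{vol},
$\int h^{d-1}\leq CR^{2-2d}\mu(\B_{2R})\leq CR^{2-d}$. Letting $R\to\infty$, we find
$H\equiv0$. So $P$ attains its maximum $K$, and it is constant by the strong maximum
principle.

\step{Proof of iii).}
The hypothesis says that $\int v^{-d}<\infty$. Distinguishing $v\leq R$ from $v>R$, we
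have
\[
R^{-2}v^{2-d}\leq v^{-d}+R^{-d}\,,\qquad
v^{2-d}P\leq R\,v^{1-d}P+R^{3-d}\,P/v\,.
\]
The first inequality, \eqref{vol} and \eqref{energy} with $\psi=\varphi$ show that
$\int v^{1-d}P<\infty$. The second inequality and \eqref{basic} then give
$I_1(R)\leq CR$, and \eqref{criterion} applies.
\end{proof}

\appendix
\section{Comparison results}\label{app}

For a locally Lipschitz function $w$, we say that $\LL w\leq F$ weakly in $\Omega$ if
$-\int\nabla w\cdot\nabla\eta\leq\int F\eta$ for every Lipschitz $\eta\geq0$ with
compact support in $\Omega$.

If $\Ric_{n,d}\geq0$ with $n<\infty$, the Laplacian comparison theorem
\cite{Qian,BQ,WW} states that $\LL r_x\leq(n-1)/r_x$ weakly in $\M\setminus\{x\}$, for
every $x\in\M$. By the chain rule, and because $r_x^2$ is smooth near $x$, the
following hold weakly for every $\beta>0$:
\begin{equation}\label{comp}
\LL\!\left(\tfrac12r_x^2\right)\leq n\quad\text{in }\M\,,\qquad
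\LL\,r_x^{-\beta}\geq\beta(\beta+2-n)\,r_x^{-\beta-2}
\quad\text{in }\M\setminus\{x\}\,.
\end{equation}
The next two lemmas are well known; for the second, compare \cite[Lemma 2.8]{CM}.

\begin{lemma}\label{lem-comp}
Let $\Omega\subset\M$ be bounded and open, let $\Lambda\geq0$, and let $w$ be
Lipschitz on $\overline\Omega$. If $\LL w\leq\Lambda w$ weakly in $\Omega$ and
$w\geq0$ on $\partial\Omega$, then $w\geq0$ in $\Omega$.
\end{lemma}

\begin{proof}
For $s>0$, the function $\eta=(-w-s)_+$ has compact support in $\Omega$; extend it by
zero. Testing with it gives $\int|\nabla\eta|^2\leq\Lambda\int w\eta\leq0$. Since $\M$
is connected and non-compact, $\eta\equiv0$. Now let $s\to0$.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $\Ric_{n,d}\geq0$ with $n<\infty$, and let $w\in C^2(\M)$ be positive with
$\LL w\leq0$. Then $w\geq c\,(1+r)^{2-n}$ in $\M$ for some $c>0$.
\end{lemma}

\begin{proof}
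Let $c=\min_{\{r\leq1\}}w$. By \eqref{comp} with $\beta=n-2$ and Lemma
\ref{lem-comp}, we have $w\geq c\,(r^{2-n}-R^{2-n})$ in $\{1<r<R\}$. Let $R\to\infty$.
\end{proof}

\end{document}
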